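\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\epsilon}{\varepsilon}

\title{Smooth Footprints from Random Decimals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bochi and Milet on Peano curves whose
footprints have $C^\infty$ boundaries, close to circles and tangent to one
continuous line field. The boundaries come from an explicit series: the
distribution function of a number with independent decimal digits.
\end{abstract}

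\maketitle

\section{Introduction}

A \emph{Peano curve} is a continuous path in the plane that covers some nonempty
open set; see \cite{Sagan} for the classical examples. The \emph{footprint} at
time $t$ of a path $\gamma$ defined on $[0,\infty)$ is the set $\gamma([0,t])$.
Bochi and Milet \cite{BM} discovered that the footprints of a Peano curve can all
be smooth, almost round discs. Our purpose is to prove this in a simpler way.

Write $\T=\R/2\pi\Z$ and $\alpha_t(\theta)=(t\cos\theta,t\sin\theta)$. For a smooth
map $f$ on $\T$, let $\|f\|_k=\max_{0\le \ell\le k}\sup|f^{(\ell)}|$.

\begin{theo}[Bochi--Milet]
Let $k:(0,\infty)\to\N$ be upper semicontinuous and let
$\epsilon:(0,\infty)\to(0,\infty)$ be lower semicontinuous. One can find a Peano
curve $\gamma:[0,\infty)\to\R^2$ with $\gamma(0)=0$, a continuous line field
$\Lambda$ on $\R^2\smallsetminus\{0\}$, and $C^\infty$ embeddings
$\beta_t:\T\to\R^2$ such that, for all $t>0$:
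\begin{enumerate}[label=\upshape(\alph*)]
\item\label{t:boundary} the curve $C_t=\beta_t(\T)$ is the boundary of
$\gamma([0,t])$, and $\gamma(t)\in C_t$;
\item\label{t:tangent} $C_t$ is everywhere tangent to $\Lambda$;
\item\label{t:close} $\|\beta_t-\alpha_t\|_{k(t)}<\epsilon(t)$.
\end{enumerate}
\end{theo}

A curve that is $C^2$-close to a circle is convex. So the theorem contains the
existence of Peano curves with convex footprints, which is due to Pach and Rogers
\cite{PR} and to Vince and Wilson \cite{VW}. Behind those papers is the question
of Mihalik and Wieczorek whether the images of \emph{all} intervals can be
convex; a preprint of Paszkiewicz \cite{Pa} gives a positive answer.

\medskip

The proof in \cite{BM}, the only one we know of, recursively subdivides regions
called lunes. It obtains the boundaries by one limiting process and the path by
another, and then matches the two. We use no subdivisions and no approximating
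curves. To each angle $\theta$ we attach a random number whose $n$th decimal
digit records the rough position of $n\theta$ on the circle. Its distribution
function $F_u(\theta)$ is smooth in $\theta$, by the Leibniz rule. Conversely,
the digits determine $\theta$, so at a given time $u$ the graph of $F_u$ can be
rising over only one angle $x(u)$. The Peano curve follows the point of the graph
over that angle.

\medskip

Several ideas are borrowed. From \cite{BM} we keep the monotone family of
``ceiling functions'', the observation that ordered graphs are tangent where they
meet, and the stacking of thin annuli. Our conditions \eqref{eq:p} do the work of
their slicing and bipartition. Distribution functions of random digit expansions,
viewed as smooth functions of a parameter, appear in Milnor's version of Katok's
example of a pathological foliation \cite{Mi}. There the digits determine the
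parameter almost surely, whereas we need them to determine it continuously.
Interpolation across the gaps of a Cantor set goes back to Lebesgue's curve (see
\cite{Sagan}). Finally, $F_u$ can be viewed as a local time of the path $x$.
Forman \cite{Fo} showed that Brownian motion, paired with its local time at the
current position, is a space-filling curve, and Gaussian paths with $C^\infty$
local times are constructed in \cite{HP}. No result from these papers is used
below.

\medskip

Section~\ref{sec:local} constructs $F_u$ and $x$. Section~\ref{sec:proof}
transfers them to the plane.

\section{Construction on a cylinder}\label{sec:local}

\subsection{Statement of the key proposition}

Following \cite{BM}, we call the functions $F_u$ below \emph{ceiling functions}.
Their graphs sweep out the cylinder $\T\times[0,1]$.

\begin{prop}\label{prop:key}
There are functions $F_u\in C^\infty(\T)$, $u\in[0,1]$, and a continuous map
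$x:[0,1]\to\T$ with $x(0)=x(1)=0$, such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{p:mono} for each $\theta$, the function $u\mapsto F_u(\theta)$ is
continuous and nondecreasing, with $F_0(\theta)=0$ and $F_1(\theta)=1$;
\item\label{p:smooth} $\sup_u\|F_u\|_\ell<\infty$ for each $\ell$;
\item\label{p:rise} if $u>0$ and $F_v(\theta)<F_u(\theta)$ for all $v\in[0,u)$,
then $x(u)=\theta$.
\end{enumerate}
\end{prop}

The next three subsections prove these properties in turn.

\subsection{A random decimal}

For $\theta\in\T$, let $|\theta|$ be its distance to $0$. Take $b\in C^\infty(\T)$
positive where $|\theta|<1$ and zero elsewhere. Put $p_0=p_9=0$ and
\[
p_d(\theta)=\frac{b(\theta-d\pi/2)}{\sum_{c=1}^{8}b(\theta-c\pi/2)},
\qquad d=1,\dots,8.
\]
The denominator is positive because $\pi/4<1$. Thus $p_0,\dots,p_9$ are smooth,
nonnegative, and add up to $1$. Moreover,
\begin{equation}\label{eq:p}
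p_d\le\tfrac12,\qquad\text{and}\qquad
p_d(\theta)>0\ \Longrightarrow\ |\theta-d\pi/2|\le1,
\end{equation}
where the first inequality holds because $p_d=p_{d+4}$ for $d=1,\dots,4$.

Given $\theta\in\T$, let $D_1,D_2,\dots$ be independent random digits with
$\mathbb P(D_n=d)=p_d(n\theta)$. Define
\[
U_\theta=\sum_{n\ge1}D_n10^{-n},\qquad F_u(\theta)=\mathbb P(U_\theta\le u).
\]
The first $n$ digits take any prescribed values with probability at most
$2^{-n}$, and a number has at most two decimal expansions. So the law of
$U_\theta$ is a probability measure on $[0,1]$ without atoms. This proves
\ref{p:mono}.

\subsection{Smoothness of the ceiling functions}

Fix $u\in[0,1]$ and a decimal expansion $u=0.u_1u_2\ldots$\,. Almost surely
$U_\theta\ne u$, and then $U_\theta<u$ exactly when $D_n<u_n$ at the first place
$n$ where the digits differ. Hence
\begin{equation}\label{eq:series}
F_u(\theta)=\sum_{n=1}^\infty\ \sum_{d<u_n}\
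p_d(n\theta)\prod_{j=1}^{n-1}p_{u_j}(j\theta).
\end{equation}
Fix $\ell\ge0$, and let $A\ge1$ be an upper bound for the norms $\|p_d\|_\ell$.
Each summand of index $n$ is a product of $n$ factors, so its $\ell$th derivative
is a sum of $n^\ell$ products. In each of these, the chain rule contributes a
coefficient at most $n^\ell$. At most $\ell$ of the functions $p_d$ have been
differentiated, and they are bounded by $A$; the others are bounded by $1/2$. The
$\ell$th derivative of the summand is therefore at most
\[
n^{2\ell}(2A)^\ell\,2^{-n}
\]
in absolute value. This bound is summable in $n$ and independent of $u$ and
$\theta$, and there are at most nine summands for each $n$. So \eqref{eq:series}
can be differentiated term by term any number of times, $F_u$ is $C^\infty$, and
\ref{p:smooth} holds.

\subsection{Recovering the angle from the digits}

Let $E\subset(0,1)$ be the Cantor set of numbers all of whose decimal digits lie
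in $\{1,\dots,8\}$. Each $u\in E$ has a unique expansion, and its digits $u_n$
depend continuously on $u\in E$. Therefore the set
\[
\Gamma=\bigl\{(u,\theta)\in E\times\T \bigm|
|n\theta-u_n\pi/2|\le1\text{ for all }n\ge1\bigr\}
\]
is compact.

\begin{lemma}\label{lem:graph}
The set $\Gamma$ lies in the graph of a continuous map $x:[0,1]\to\T$ with
$x(0)=x(1)=0$.
\end{lemma}

\begin{proof}
If $(u,\theta)$ and $(u,\theta')$ belong to $\Gamma$, then
$|n(\theta-\theta')|\le2$ for all $n\ge1$. Let $\delta=|\theta-\theta'|\in[0,2]$.
If $\delta$ were positive, its first multiple exceeding $2$ would lie in
$(2,4]\subset(2,2\pi-2)$, a contradiction. So $\theta=\theta'$.

Thus $\Gamma\cup\{(0,0),(1,0)\}$ is the graph of a map $x$ on a compact subset of
$[0,1]$, and $x$ is continuous because its graph is compact. Extend $x$ over each
gap of this subset by following, at constant speed, a shortest arc between the
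values at the endpoints. By uniform continuity, short gaps receive short arcs, so
the extension is continuous.
\end{proof}

By \eqref{eq:p}, the number $U_\theta$ lies almost surely in the closed set
$\{u\mid(u,\theta)\in\Gamma\}$. Under the hypothesis of \ref{p:rise}, every
interval $(v,u]$ has positive probability and so meets this set. Hence
$(u,\theta)\in\Gamma$, and $x(u)=\theta$. Proposition~\ref{prop:key} is proved.
\qed

\section{Proof of the theorem}\label{sec:proof}

We identify $\R^2$ with $\C$ and place a copy of the cylinder on each of a
sequence of thin annuli.

\begin{proof}[Proof of the theorem]
By \ref{p:smooth}, the numbers $M_\ell=\sup_u\|(F_u-u)\alpha_1\|_\ell$ are finite.
On each interval $[2^m,2^{m+1}]$, $m\in\Z$, semicontinuity implies that $k$ is
bounded and that $\epsilon$ has a positive lower bound. Cut each of these
intervals into finitely many sufficiently short pieces. This divides $(0,\infty)$
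into consecutive intervals $[t_j,t_{j+1}]$, $j\in\Z$, whose lengths $h_j$ satisfy
\begin{equation}\label{eq:thin}
h_jM_{k(t)}<\epsilon(t)\qquad\text{for all }t\in[t_j,t_{j+1}].
\end{equation}
Set $\gamma(0)=0$. For $t=t_j+uh_j$ with $u\in[0,1]$, set
\[
R_t=t_j+h_jF_u,\qquad
\beta_t(\theta)=R_t(\theta)e^{i\theta},\qquad
\gamma(t)=\beta_t(x(u)).
\]
The two definitions at $t=t_j$ agree, since $F_0=0$, $F_1=1$ and $x(0)=x(1)$. The
radius $R_t(\theta)$ is nondecreasing in $t$. Like $t$, it lies in
$[t_j,t_{j+1}]\subseteq[t_j,2t_j]$, so
\begin{equation}\label{eq:size}
t/2\le R_t(\theta)\le 2t.
\end{equation}
Each $\beta_t$ is injective and $\beta_t'=(R_t'+iR_t)e^{i\theta}$ never vanishes,
so $\beta_t$ is a $C^\infty$ embedding. Since
$\beta_t-\alpha_t=h_j(F_u-u)\alpha_1$, inequality \eqref{eq:thin} gives
\ref{t:close}.

\smallskip\noindent\emph{Continuity.}
By \ref{p:mono} and \ref{p:smooth}, $F_u(\theta)$ is continuous in $u$ and
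uniformly Lipschitz in $\theta$, hence jointly continuous. So is $F_u'(\theta)$,
because the bound on $F_u''$ makes it a uniform limit of difference quotients in
$\theta$. Therefore $\beta_t(\theta)$ and $\beta_t'(\theta)$ are continuous in
$(t,\theta)$, and $\gamma$ is continuous on $(0,\infty)$. Continuity at $0$
follows from \eqref{eq:size}.

\smallskip\noindent\emph{The footprints.}
We claim that, for $t>0$,
\[
\gamma([0,t])=\{re^{i\theta}\mid\theta\in\T,\ 0\le r\le R_t(\theta)\}.
\]
The inclusion $\subseteq$ follows from monotonicity. Conversely, let
$0<r\le R_t(\theta)$. By continuity and \eqref{eq:size}, there is a first time
$s\in(0,t]$ at which $R_s(\theta)=r$. Write $s=t_j+uh_j$ with $u\in(0,1]$. Then
$F_v(\theta)<F_u(\theta)$ for all $v<u$, so $x(u)=\theta$ by \ref{p:rise}, and
$\gamma(s)=re^{i\theta}$. This proves the claim. It follows that $\gamma$ is a
Peano curve satisfying \ref{t:boundary}.

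\smallskip\noindent\emph{The line field.}
The map $(t,\theta)\mapsto\beta_t(\theta)$ from $(0,\infty)\times\T$ to
$\C\smallsetminus\{0\}$ is continuous, and by \eqref{eq:size} it is onto and
proper. Hence it is a quotient map. Suppose that
$\beta_s(\theta')=\beta_t(\theta)$ with $s\le t$. Then $\theta'=\theta$, and the
nonnegative function $R_t-R_s$ vanishes at $\theta$. Its derivative vanishes
there too, so $\beta_s'(\theta)=\beta_t'(\theta)$. The formula
\[
V(\beta_t(\theta))=\beta_t'(\theta)
\]
therefore defines a continuous, nowhere zero vector field on
$\C\smallsetminus\{0\}$. The line field $\Lambda=\R V$ satisfies \ref{t:tangent}.
\end{proof}

\begin{rem}
It is asked in \cite{BM} whether $\Lambda$ can be locally H\"older continuous.
Ours is, with exponent $1/2$, by a classical inequality for nonnegative functions
\cite{Gl}. For $s\le t$ in a compact subinterval of $(0,\infty)$, the function
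$g=R_t-R_s\ge0$ satisfies $|g''|\le2B$ with a uniform constant $B>0$. Thus
$g(\theta)+g'(\theta)\eta+B\eta^2\ge0$ for all real $\eta$, whence
$(g')^2\le4Bg$. This shows that, on any compact annulus centered at $0$, the
field $V$ is uniformly $1/2$-H\"older along rays. Two arbitrary points
$z=\beta_s(\theta)$ and $w=\beta_t(\theta')$ of the annulus are compared through
$z^*=\beta_s(\theta')$. This point lies on the ray of $w$, and both $|z-z^*|$ and
$|V(z)-V(z^*)|$ are $O(|\theta-\theta'|)=O(|z-w|)$.
\end{rem}

\end{document}
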